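\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=27mm]{geometry}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\vn}{\boldsymbol{n}}
\newcommand{\e}{{\rm e}}
\renewcommand{\d}{{\rm d}}
\newcommand{\tends}{\ \stackrel{t\to\infty}{\longrightarrow}\ }

\begin{document}

\begin{center}
{\Large\bf Stable L\'evy penalisations from the tail of a stopping time}

\medskip
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
A short proof is given of the penalisation theorems of K.~Yano, Y.~Yano and M.~Yor for the symmetric stable L\'evy process of index $1<\alpha\le2$, under their original assumptions. Dynkin's formula for the local time and Karamata's theorem express the tail of a stopping time $S$ through the mass which the universal $\sigma$-finite measure gives to $\{S=\infty\}$. The local time and Feynman--Kac penalisations are both obtained by superposing such tails.
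\end{abstract}

\section{Introduction}

The long-time limits of weighted Wiener measures were studied systematically by Roynette, Vallois and Yor \cite{RVY}, and Najnudel, Roynette and Yor \cite{NRY} described many of these limits by a single $\sigma$-finite measure. Yano, Yano and Yor \cite{YYY} carried this theory over to symmetric stable processes. Our aim is to simplify the proof of their limit theorems.

Fix $1<\alpha\le2$. On the space of c\`adl\`ag paths, with coordinates $(X_t)$, natural filtration $(\cF_t)$ and shifts $(\theta_t)$, let $(P_x)$ be the L\'evy process with $P_0[\e^{i\lambda X_t}]=\e^{-t|\lambda|^\alpha}$. We write $p_t(y-x)$ for its transition density, $L(t,y)$ for its local times, $L_t=L(t,0)$, and $T=\inf\{t>0:X_t=0\}$. Let $\vn$ be the It\^o measure associated with $(L_t)$ and $R$ the lifetime of an excursion. Put
\[
h(x)=\frac1\pi\int_0^\infty\frac{1-\cos\lambda x}{\lambda^\alpha}\,\d\lambda=h(1)|x|^{\alpha-1}.
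\]
The $h$-path process is given on $\cF_t$, $t>0$, by
\begin{equation}\label{hpath}
P^h_0=h(X_t)1_{\{R>t\}}\cdot\vn,\qquad
P^h_x=\frac{h(X_t)}{h(x)}1_{\{T>t\}}\cdot P_x\quad(x\ne0).
\end{equation}
The universal measure of \cite{YYY} is
\begin{equation}\label{sP}
\sP=\int_0^\infty \d u\,p_u(0)\,Q^{(u)}\bullet P^h_0 ,
\end{equation}
where $Q^{(u)}$ is the bridge of length $u$ from $0$ to $0$ and $\bullet$ is concatenation. Its translate by $x$ is written $\sP_x$. For a weight process $(\Gamma_t)$ the problem is the following.

\begin{quote}
{\bf Question.} Is it true that
\begin{equation}\label{Q}
\frac{\Gamma_t\cdot P_x}{\vn(R>t)}\tends\Gamma_\infty\cdot\sP_x\qquad\text{along }(\cF_s),
\end{equation}
meaning that $P_x[Z_s\Gamma_t]/\vn(R>t)\to\sP_x[Z_s\Gamma_\infty]$ for every $s$ and every bounded $\cF_s$-measurable $Z_s$?
\end{quote}
When \eqref{Q} holds and $0<\sP_x[\Gamma_\infty]<\infty$, division by the total masses gives
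\begin{equation}\label{Qnorm}
\frac{\Gamma_t\cdot P_x}{P_x[\Gamma_t]}\tends\frac{\Gamma_\infty\cdot\sP_x}{\sP_x[\Gamma_\infty]}\qquad\text{along }(\cF_s).
\end{equation}

The main results of \cite{YYY}, Theorems 7.3 and 8.1 there, answer the question for
\begin{quote}
(i) $\Gamma_t=f(L_t)$ and $x=0$, where $f\ge0$ is integrable;\\
(ii) $\Gamma_t=\exp\{-\int L(t,y)V(\d y)\}$, where $0<\int(1+|y|^{\alpha-1})V(\d y)<\infty$.
\end{quote}
Their proof passes to the limit in the decomposition of the path into a bridge and a meander. The weighted meander is treated by a functional limit theorem, which needs Aldous's criterion and the Feller property of the $h$-path process. Further lemmas control the singular integral over the last exit time.

Later work on more general processes uses an independent exponential time in place of $t$; see Profeta--Yano--Yano \cite{PYY} and Takeda--Yano \cite{TY} for (i). For (ii), Iba \cite{Iba} treats a large class of recurrent L\'evy processes in this way by Fredholm theory, for $V$ of compact support, and returns to deterministic times under regular variation. General non-increasing weights were considered for Brownian motion in \cite{NRY} and for diffusions by Najnudel--Nikeghbali \cite{NN2}; their class (C) consists of weights which stay constant after the last visit to a bounded interval.

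Our strategy is to begin with the simplest weights, the indicators $1_{\{S>t\}}$. For every stopping time $S$ with $P_0[L_S]<\infty$ we find that
\begin{equation}\label{tail}
\lim_{t\to\infty}\frac{P_0(S>t)}{\vn(R>t)}=P_0[L_S]-P_0[h(X_S)]=\sP(S=\infty).
\end{equation}
After a Laplace transform, the first equality is Dynkin's formula followed by monotone convergence. The second is read off from \eqref{sP}. A non-increasing weight is a mixture of such indicators, which settles (ii), and (i) follows by linearity and density. No meander, tightness argument or integral equation is needed.

The device of finding the tail of a stopping time by optional stopping and a Tauberian theorem is borrowed from the theory of continuous martingales; see Novikov \cite{Nov} and Elworthy--Li--Yor \cite{ELY}. For hitting times of recurrent stable processes, tail asymptotics of this kind go back to Port \cite{Port}. What we add is the observation that this device, in the form \eqref{tail}, yields the penalisation theorems together with their limit measure.

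Section \ref{s2} lists the classical facts which we use; no result of \cite{YYY} is assumed. Section \ref{s3} derives two formulae for $\sP$. Section \ref{s4} contains the main argument. Sections \ref{s5} and \ref{s6} apply it to (i) and (ii), and also recover the martingale densities of the limits.

\section{Preliminaries}\label{s2}

General references for 1)--3) are \cite[Chapters II, IV and V]{Ber}. Put $\beta=1-1/\alpha\in(0,1/2]$. A stopping time is a $[0,\infty]$-valued $S$ with $\{S<t\}\in\cF_t$ for all $t$, up to null sets. Functions of $X_S$ are taken to be $0$ on $\{S=\infty\}$.

\medskip\noindent{\bf 1).}
We have $p_t(x)\le p_t(0)$, and the resolvent density is
\[
u_q(x)=\int_0^\infty\e^{-qt}p_t(x)\,\d t=\frac1\pi\int_0^\infty\frac{\cos\lambda x}{q+\lambda^\alpha}\,\d\lambda,
\qquad u_q(0)=u_1(0)q^{-\beta}.
\]
Hence, as $q\downarrow0$,
\begin{equation}\label{hq}
0\le h_q(x):=u_q(0)-u_q(x)\uparrow h(x),\qquad u_q(0)\to\infty,\qquad qu_q(0)\to0 .
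\end{equation}

\noindent{\bf 2).}
All points are regular and recurrent. The local time $L(\cdot,y)$ is a continuous additive functional carried by $\{t:X_t=y\}$, it tends to infinity, and $P_x[L(\d t,y)]=p_t(y-x)\d t$. Under $P_0$ the inverse $(\tau_l)$ of $(L_t)$ satisfies $X_{\tau_l}=0$ and $P_0[\e^{-q\tau_l}]=\e^{-l/u_q(0)}$. The strong Markov property at a stopping time $S$ gives Dynkin's formula
\begin{equation}\label{dynkin}
u_q(y-x)=P_x\Big[\int_0^S\e^{-qt}L(\d t,y)\Big]+P_x\big[\e^{-qS}u_q(y-X_S)\big].
\end{equation}
Taking $y=0$ and substituting $u_q=u_q(0)-h_q$, we get
\begin{equation}\label{key}
u_q(0)P_x[1-\e^{-qS}]=h_q(x)+P_x\Big[\int_0^S\e^{-qt}\d L_t\Big]-P_x\big[\e^{-qS}h_q(X_S)\big].
\end{equation}

\noindent{\bf 3).}
Write $X^{(u)}$ for the path up to time $u$. For measurable $G\ge0$, the bridges satisfy (see \cite{FPY})
\begin{equation}\label{bridge}
\int_0^\infty \d u\,p_u(0)\,Q^{(u)}[G(u,X^{(u)})]=P_0\Big[\int_0^\infty G(u,X^{(u)})\,\d L_u\Big].
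\end{equation}
The measure $\vn$ is Markovian, with the transitions of $X$ killed at $T$. The compensation formula, applied to the excursion straddling $t>0$, states that for $\cF_t$-measurable $Z_t\ge0$
\begin{equation}\label{comp}
P_0[Z_t]=P_0\Big[\int_0^t\d L_u\int_{\{R>t-u\}}Z_t(X^{(u)}\bullet w)\,\vn(\d w)\Big].
\end{equation}
For $Z_t=1$ the Laplace transform of \eqref{comp} reads $1/q=u_q(0)\int_0^\infty\e^{-qt}\vn(R>t)\d t$, so that
\begin{equation}\label{nR}
\vn(R>t)=\frac{t^{-\beta}}{u_1(0)\Gamma(1-\beta)} .
\end{equation}

\noindent{\bf 4).}
By \eqref{nR}, Karamata's theorem \cite[Theorems 1.7.1 and 1.7.2]{BGT} takes the following form. If $m\ge0$ is bounded and measurable and $0\le c<\infty$, then
\begin{equation}\label{karamata}
\lim_{t\to\infty}\frac{m(t)}{\vn(R>t)}=c
\quad\Longrightarrow\quad
\lim_{q\downarrow0}\,qu_q(0)\int_0^\infty\e^{-qt}m(t)\,\d t=c,
\end{equation}
and the converse holds if $m$ is non-increasing.

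\medskip\noindent{\bf 5).}
By Pollard's formula \cite{Pol}, the law with Laplace transform $\exp(-\kappa q^\beta)$ has density
\[
\rho(v)=\frac1\pi\int_0^\infty\e^{-vr-\kappa r^\beta\cos\pi\beta}\sin(\kappa r^\beta\sin\pi\beta)\,\d r .
\]
For $\kappa=1/u_1(0)$ this is the density of $\tau_1$. Since $\cos\pi\beta\ge0$ and $|\sin z|\le|z|$,
\begin{equation}\label{rho}
\rho(v)\le\frac{\Gamma(1+\beta)\sin\pi\beta}{\pi u_1(0)}\,v^{-1-\beta}=\vn(R>1)\,\beta v^{-1-\beta}.
\end{equation}

\section{Two formulae for the universal $\sigma$-finite measure}\label{s3}

We first check that \eqref{hpath} defines probability measures. For bounded $S$, the left side of \eqref{key} is at most $qu_q(0)\sup S$. Letting $q\downarrow0$ gives
\begin{equation}\label{tanaka}
P_x[h(X_S)]=h(x)+P_x[L_S]<\infty,
\end{equation}
which is the Tanaka formula of \cite{SY} in expectation. The case $S=t\wedge T$ says that $h$ is invariant for the killed process. So both families in \eqref{hpath} are consistent in $t$, and the second has mass $1$. If $c$ is the mass of the first, \eqref{comp} gives $P_0[h(X_t)]=cP_0[L_t]$, and $c=1$ by \eqref{tanaka}.

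Let $g=\sup\{t:X_t=0\}$. The next formulae are known: they occur in the computations of \cite[Sections 5 and 7]{YYY}, and the second is the defining property of such measures in \cite{NN1}.

\begin{Lem}\label{lem}
We have $g<\infty$ $\sP$-a.e. For predictable $H\ge0$ and $\cF_t$-measurable $Z_t\ge0$,
\begin{align}
\sP[H_g]&=P_0\Big[\int_0^\infty H_u\,\d L_u\Big],\label{I}\\
\sP[Z_t;\,g\le t]&=P_0[Z_th(X_t)].\label{II}
\end{align}
\end{Lem}

\begin{proof}
By \eqref{sP} and \eqref{bridge},
\[
\sP[F]=P_0\Big[\int_0^\infty\d L_u\int F(X^{(u)}\bullet w)\,P^h_0(\d w)\Big],\qquad F\ge0 .
\]
In this integral $g(X^{(u)}\bullet w)=u$, because $\d L$-almost every $u$ is a limit of earlier zeros of $X$ and $w$ has no zero in $(0,\infty)$. As $H_u$ depends only on the path before $u$, we get \eqref{I}. For $F=Z_t1_{\{g\le t\}}$, the definition \eqref{hpath} turns the right side into that of \eqref{comp} for the functional $Z_th(X_t)$. This is \eqref{II}.
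\end{proof}

In particular $\sP(g\le t)=P_0[L_t]<\infty$, so $\sP$ is $\sigma$-finite. Adding \eqref{II} to \eqref{I} with $H_u=Z_t1_{\{u>t\}}$, we see that every $P_0$-null set of $\cF_t$ is $\sP$-null. Thus local times and stopping times, being determined $P_0$-a.s.\ on each finite horizon, are determined $\sP$-a.e. The same holds for $P_x$ and $\sP_x$.

\section{Penalisation with a non-increasing weight}\label{s4}

\subsection{The tail of a stopping time}

For a stopping time $S$ put
\[
m_q(S)=u_q(0)P_0[1-\e^{-qS}]=qu_q(0)\int_0^\infty\e^{-qt}P_0(S>t)\,\d t .
\]

\begin{Prop}\label{prop}
If $P_0[L_S]<\infty$, then $0\le m_q(S)\le P_0[L_S]$ and
\begin{equation}\label{mq}
\lim_{q\downarrow0}m_q(S)=P_0[L_S]-P_0[h(X_S)]=\sP(S=\infty).
\end{equation}
\end{Prop}

\begin{proof}
Formula \eqref{key} with $x=0$ is
\[
m_q(S)=P_0\Big[\int_0^S\e^{-qt}\d L_t\Big]-P_0\big[\e^{-qS}h_q(X_S)\big].
\]
This gives the bound, and monotone convergence in each term gives the first equality in \eqref{mq}.

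For the second, round $S$ up to $N=\lfloor S\rfloor+1$. Then $\{N=k\}\in\cF_k$ and $\{N=\infty\}=\{S=\infty\}$. By the strong Markov property, $P_0[L_N]\le P_0[L_S]+\int_0^1p_t(0)\d t<\infty$. Also $0\le m_q(N)-m_q(S)\le qu_q(0)\to0$. It is therefore enough to treat $N$. By \eqref{I} and \eqref{II},
\[
P_0[L_N]=\sP(g\le N),\qquad
P_0[h(X_N)]=\sum_{k\ge1}\sP(N=k,\ g\le k)=\sP(g\le N<\infty).
\]
The difference is $\sP(N=\infty)$.
\end{proof}

By Karamata's theorem, \eqref{mq} is equivalent to \eqref{tail}.

\subsection{Mixtures of stopping times}

\begin{Thm}\label{general}
Let $x\in\bR$. Let $(\Gamma_t)$ be an adapted non-increasing process with values in $[0,1]$ and limit $\Gamma_\infty$, such that
\begin{equation}\label{hyp}
P_x\Big[\int_0^\infty\Gamma_t\,L(\d t,x)\Big]<\infty .
\end{equation}
Then $\sP_x[\Gamma_\infty]<\infty$ and \eqref{Q} holds.
\end{Thm}

\begin{proof}
By translation we take $x=0$. For $0<a<1$ consider the stopping time $S_a=\inf\{t:\Gamma_t\le a\}$. For $t\ne S_a$ we have $\Gamma_t>a$ if and only if $t<S_a$. For $a\ne\Gamma_\infty$ we have $\Gamma_\infty>a$ if and only if $S_a=\infty$. By Fubini's theorem, \eqref{hyp} says that $\int_0^1P_0[L_{S_a}]\d a<\infty$. Proposition \ref{prop} and dominated convergence now give, as $q\downarrow0$,
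\[
qu_q(0)\int_0^\infty\e^{-qt}P_0[\Gamma_t]\,\d t=\int_0^1m_q(S_a)\,\d a
\longrightarrow\int_0^1\sP(S_a=\infty)\,\d a=\sP[\Gamma_\infty]<\infty .
\]
Since $P_0[\Gamma_t]$ is non-increasing, Karamata's theorem yields $P_0[\Gamma_t]/\vn(R>t)\to\sP[\Gamma_\infty]$.

If $Z_s$ is $\cF_s$-measurable with values in $[0,1]$, the process $\Gamma_t(1_{\{t<s\}}+Z_s1_{\{t\ge s\}})$ satisfies the same assumptions. Hence $P_0[Z_s\Gamma_t]/\vn(R>t)\to\sP[Z_s\Gamma_\infty]$, and \eqref{Q} follows by linearity.
\end{proof}

\begin{Cor}\label{mult}
Let $(\cE_t)$ be adapted with values in $[0,1]$ and multiplicative, that is, $\cE_{t+s}=\cE_t\cdot(\cE_s\circ\theta_t)$. If $P_x[\cE_\infty]<1$, then $\sP_x[\cE_\infty]<\infty$ and \eqref{Q} holds for $\Gamma=\cE$.
\end{Cor}

\begin{proof}
Again we take $x=0$. Put $c=P_0[\cE_{\tau_1}]$. By the strong Markov property $c^k=P_0[\cE_{\tau_k}]$ for $k\ge1$. This tends to $P_0[\cE_\infty]<1$, so $c<1$. As $\cE$ is non-increasing, the left side of \eqref{hyp} is at most $\sum_{k\ge0}c^k<\infty$.
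\end{proof}

\begin{Rem}
This contains \cite[Theorem 8.5]{YYY}. By \eqref{bridge}, the assumption made there is $P_0[\int_0^\infty\cE_u\d L_u]<\infty$. It forces $P_0[\cE_\infty]=0$, and then $P_x[\cE_\infty]=0$ for every $x$ by the strong Markov property at $T$.
\end{Rem}

\section{Local time penalisation}\label{s5}

\subsection{Result}

\begin{Thm}[{\cite[Theorems 7.1 and 7.3]{YYY}}]\label{LT}
Let $f\ge0$ be a Borel function on $[0,\infty)$ and put $I(f)=\int_0^\infty f(l)\d l$. Then
\begin{equation}\label{LTmart}
f(L_\infty)\cdot\sP=\Big\{h(X_t)f(L_t)+\int_{L_t}^\infty f(l)\,\d l\Big\}\cdot P_0\qquad\text{on }\cF_t,
\end{equation}
and in particular $\sP[f(L_\infty)]=I(f)$. If $0<I(f)<\infty$, then \eqref{Q} and \eqref{Qnorm} hold with $x=0$, $\Gamma_t=f(L_t)$ and $\Gamma_\infty=f(L_\infty)$.
\end{Thm}

\subsection{Proof}

\begin{proof}[Proof of Theorem \ref{LT}]
The local time is constant after $g$. So \eqref{LTmart} is obtained, as in \cite{YYY}, by adding \eqref{II} for $Z_tf(L_t)$ to \eqref{I} for $H_u=Z_t1_{\{u>t\}}f(L_u)$.

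By scaling, $L_t$ has the law of $(t/\tau_1)^\beta$ under $P_0$. Hence \eqref{rho} and \eqref{nR} give
\[
P_0[f(L_t)]\le\vn(R>1)\int_0^\infty f(t^\beta v^{-\beta})\,\beta v^{-1-\beta}\,\d v=\vn(R>t)\,I(f).
\]
Thus, for bounded $\cF_s$-measurable $Z_s$, the linear forms
\[
f\mapsto \frac{P_0[Z_sf(L_t)]}{\vn(R>t)}\qquad\text{and}\qquad f\mapsto\sP[Z_sf(L_\infty)]
\]
on $L^1([0,\infty))$ have norm at most $\sup|Z_s|$. For $f=1_{[0,l]}$ the first converges to the second by Theorem \ref{general}, the integral in \eqref{hyp} being $l$. These functions span a dense subspace of $L^1$, so the convergence holds for every integrable $f$.
\end{proof}

\section{Feynman--Kac penalisation}\label{s6}

\subsection{Results}

Let $V$ be a non-negative measure on $\bR$ with
\begin{equation}\label{V}
0<\int(1+|y|^{\alpha-1})\,V(\d y)<\infty,
\end{equation}
and put $A_t=\int L(t,y)V(\d y)$ and $\cE^V_t=\e^{-A_t}$.

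\begin{Thm}[{\cite[Theorem 8.1 and Corollary 8.2]{YYY}}]\label{FK}
For every $x\in\bR$ we have $0<\sP_x[\cE^V_\infty]<\infty$, and \eqref{Q} holds when $(\Gamma_t,\Gamma_\infty)$ is any of the pairs
\[
(\cE^V_t,\ \cE^V_\infty),\qquad
(\cE^V_t1_{\{T>t\}},\ \cE^V_\infty1_{\{T=\infty\}}),\qquad
(\cE^V_t1_{\{T\le t\}},\ \cE^V_\infty1_{\{T<\infty\}}).
\]
In particular \eqref{Qnorm} holds for $\Gamma=\cE^V$.
\end{Thm}

Write $\varphi_V(x)$, $\varphi^1_V(x)$ and $\varphi^2_V(x)$ for the total masses of the three limit measures, in this order, so that $\varphi_V=\varphi^1_V+\varphi^2_V$.

\begin{Thm}[{\cite[Theorem 8.3]{YYY}}]\label{FKmart}
We have
\begin{equation}\label{phi}
\varphi^1_V(x)=h(x)P^h_x[\cE^V_\infty],\qquad\varphi^2_V(x)=\varphi_V(0)P_x[\cE^V_T].
\end{equation}
On $\cF_s$, the densities of the three limit measures with respect to $P_x$ are $\varphi_V(X_s)\cE^V_s$, $\varphi^1_V(X_s)\cE^V_s1_{\{T>s\}}$ and the difference of these two.
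\end{Thm}

\subsection{Proofs}

\begin{proof}[Proof of Theorem \ref{FK}]
Since $V\ne0$ and the local times tend to infinity, $P_x[\cE^V_\infty]=0$. Corollary \ref{mult} gives $\sP_x[\cE^V_\infty]<\infty$ and the first two limits. The third is their difference.

It remains to show that $\sP_x[\cE^V_\infty]>0$. Condition \eqref{V} is invariant under translation of $V$, so we take $x=0$. By \eqref{dynkin} and \eqref{hq},
\[
P_0[L(\tau_1,y)]=\lim_{q\downarrow0}u_q(y)\big(1-\e^{-1/u_q(0)}\big)=1,\qquad y\in\bR .
\]
For $a>0$ let $\sigma_a=\tau_1\wedge\inf\{t:A_t>a\}$. Since $P_0[A_{\tau_1}]=V(\bR)<\infty$, we have $P_0[L_{\sigma_a}]\uparrow1$ as $a\to\infty$. Since $h(X_{\tau_1})=0$, the change of variable $a=A_t$ gives
\[
\int_0^\infty P_0[h(X_{\sigma_a})]\,\d a=P_0\Big[\int_0^{\tau_1}h(X_t)\,\d A_t\Big]=\int h(y)\,V(\d y)<\infty .
\]
So there is an $a$ with $P_0[h(X_{\sigma_a})]<P_0[L_{\sigma_a}]$, and then $\sP(\sigma_a=\infty)>0$ by Proposition \ref{prop}. On this event $\cE^V_\infty\ge\e^{-a}$.
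\end{proof}

\begin{proof}[Proof of Theorem \ref{FKmart}]
Let $\cE_t$ be any of $\cE^V_t$, $\cE^V_t1_{\{T>t\}}$ and $1_{\{T>t\}}$. Corollary \ref{mult} applies to each at every starting point, so by \eqref{karamata}
\[
\psi_q(y):=qu_q(0)\int_0^\infty\e^{-qt}P_y[\cE_t]\,\d t\longrightarrow\psi(y):=\sP_y[\cE_\infty]\qquad(q\downarrow0).
\]
Formula \eqref{key} with $S=T$ is $u_q(0)P_y[1-\e^{-qT}]=h_q(y)$. Splitting the integral at $T$, we deduce that $\psi_q(y)\le h(y)+\psi_q(0)$. For bounded $\cF_s$-measurable $Z_s\ge0$, the Markov property at $s$ and at $T$ gives
\begin{align*}
qu_q(0)\int_s^\infty\e^{-qt}P_x[Z_s\cE_t]\,\d t&=\e^{-qs}P_x[Z_s\cE_s\psi_q(X_s)],\\
qu_q(0)\int_0^\infty\e^{-qt}P_x[\cE_t;\,T\le t]\,\d t&=P_x[\e^{-qT}\cE_T]\,\psi_q(0).
\end{align*}
Let $q\downarrow0$, using \eqref{karamata} on the left and dominated convergence on the right; the latter is justified by \eqref{tanaka}. The second line, for $\cE=\cE^V$, gives the formula for $\varphi^2_V$. The first becomes
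\[
\sP_x[Z_s\cE_\infty]=P_x[Z_s\cE_s\psi(X_s)],
\]
which gives the stated densities. Finally, for $\cE_t=1_{\{T>t\}}$ we have $\psi_q=h_q$ and $\psi=h$. The finite measures $1_{\{T=\infty\}}\cdot\sP_x$ and $h(x)P^h_x$ therefore agree on every $\cF_s$, and so are equal. Integrating $\cE^V_\infty$ gives the formula for $\varphi^1_V$.
\end{proof}

\end{document}
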